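\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true]{hyperref}
\setlist[enumerate]{label=\textup{\textbf{(\roman*)}},itemsep=0pt}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand\ZZ{\mathbb Z}\newcommand\RR{\mathbb R}\newcommand\CC{\mathbb C}
\newcommand\fA{\mathfrak A}\newcommand\fC{\mathfrak C}\newcommand\fD{\mathfrak D}
\newcommand\fh{\mathfrak h}
\newcommand\fAr{\fA_{\rm sa}}\newcommand\fAloc{\fA_{\rm loc}}
\newcommand\cBs{\mathcal B_{\rm s}}\newcommand\cBsd{\mathcal B_{\rm sd}}
\newcommand\cSI{\mathcal S_{\rm I}}\newcommand\cSeq{\mathcal S_{\rm eq}}
\newcommand\cW{\mathcal W}\newcommand\cL{\mathcal L}\newcommand\cQ{\mathcal Q}
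\newcommand\sL{\mathsf L}\newcommand\sP{\mathsf P}\newcommand\sR{\mathsf R}
\newcommand\sF{\mathsf F}\newcommand\sG{\mathsf G}
\newcommand\e{\mathrm e}\renewcommand\i{\mathrm i}\renewcommand\d{\mathrm d}
\DeclareMathOperator\tr{tr}\DeclareMathOperator\Tr{Tr}
\DeclareMathOperator\sgn{sgn}\DeclareMathOperator\dist{dist}

\begin{document}
\title{Approach to Equilibrium in Quantum Spin Systems:\\
The Gibbsian Phases of a Steady State}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\small{\bf Abstract.}
Jak\v si\'c, Pillet and Szczepanek proved, under a hypothesis \textbf{(SD)} on
surface energies, that a Dynamical Steady State (DSS) can be an equilibrium state
of an interaction only if the specific energy of that interaction is conserved.
We extend this theorem to arbitrary DSS: almost every Gibbsian ergodic component
has an almost periodic specific energy. This leads to a variational principle for
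time-dependent generalized Gibbs ensembles. We do not use \textbf{(SD)}, and we
disprove the conjecture that it always holds.

In every dimension we then give finite-range interactions for which the
conclusion takes its strongest form. The energy is the only constant of the
motion in the whole space of summable interactions, and almost every Gibbsian
component of every DSS is thermal. For these systems, approach to thermal
equilibrium is equivalent to the DSS being Gibbsian.\par}

\tableofcontents

\section{Introduction}

This paper takes up the structural theory of approach to equilibrium due to
Jak\v si\'c, Pillet and Tauber~\cite{JPT} and to Jak\v si\'c, Pillet and
Szczepanek~\cite{JPS}. We keep the notation of~\cite{JPS}. The background needed
for the proofs is collected in Section~\ref{sec:qss}. Here we describe the
problem, what is known about it, and our results.

Let $\fA$ be the spin algebra over $\ZZ^d$ and $\cSI$ the set of its
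translation-invariant states. The small space $\cBs$ consists of the
translation-invariant interactions with
$\|\Psi\|_{\rm s}=\sum_{X\ni0}\|\Psi(X)\|<\infty$. Those which generate a
$C^\ast$-dynamics $\tau_\Psi$ form the subset $\cBsd$. We write $E(\Psi)$ for the
specific energy of $\Psi$ and $\cSeq(\Psi)$ for its equilibrium states, and we
call a state \emph{Gibbsian} if it lies in $\cSeq(\Psi)$ for some $\Psi\in\cBsd$.
Fix $\Phi\in\cBsd$, put $\nu_t=\nu\circ\tau_\Phi^t$, and let $\omega\in\cSI$ be
any initial state. The DSS are the weak$^\ast$ limit points of
$T^{-1}\int_0^T\omega_t\,\d t$ as $T\to\infty$; they form the set
$\Sigma_+(\omega,\Phi)$. With
\[
\|A\|_{\rm I}=\sup_{\nu\in\cSI}|\nu(A)|,
\]
the space $\fC(\Phi)$ of constants of the motion consists of the self-adjoint $A$
such that $\|\tau^t_\Phi(A)-A\|_{\rm I}=0$ for all $t$.

The main structural result of~\cite{JPS}, Theorem~1.2 there, is the implication
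\begin{equation}\label{eq:JPS}
\omega_+\in\Sigma_+(\omega,\Phi)\cap\cSeq(\Psi_+),\quad\Psi_+\in\cBsd
\qquad\Longrightarrow\qquad E(\Psi_+)\in\fC(\Phi),
\end{equation}
for pairs $(\Phi,\Psi_+)$ with the surface-dynamics property \textbf{(SD)}. That
property is conjectured in~\cite{JPS} for all pairs in $\cBsd$. It was proved
under polynomial decay assumptions in~\cite[Theorem~3.2]{JPS2}, and for
exponentially decaying interactions in~\cite[Theorem~1.7]{Sz}. A second route
proposed in~\cite{JPS} rests on a regularity conjecture that has since been
refuted~\cite{We}; see also~\cite{Pe}. Proposition~\ref{prop:SD} below shows that
the \textbf{(SD)} conjecture is false as well.

Our main concern is with two limitations of~\eqref{eq:JPS} that are unrelated to
\textbf{(SD)}. Its hypothesis excludes persistent oscillations. Its conclusion
identifies $\Psi_+$ only if one can find all constants of the motion in $\cBsd$.

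The first limitation is already visible for independent spins precessing in a
uniform field. If $\omega$ is a faithful, non-stationary product state, the DSS
is a continuous mixture of product states. It is not Gibbsian. Its ergodic
components are Gibbsian, but their specific energies are periodic in time
rather than conserved. We show that this is the general pattern. Let
\[
\fD(\Phi)=\big\{A=A^\ast\in\fA\ \big|\ \{\tau_\Phi^t(A)\}_{t\in\RR}
\text{ is totally bounded for }\|\cdot\|_{\rm I}\big\}
\]
be the space of \emph{almost periodic} observables.

\begin{theorem}\label{thm:A}
Let $\Phi\in\cBsd$, let $\omega_+\in\Sigma_+(\omega,\Phi)$, and let $m$ be the
ergodic decomposition of $\omega_+$ with respect to translations.
\begin{enumerate}
\item For $m$-almost every $\eta$, each $\Psi\in\cBsd$ with $\eta\in\cSeq(\Psi)$
satisfies $E(\Psi)\in\fD(\Phi)$.
\item If $\Psi_+\in\cBsd$ and $m(\cSeq(\Psi_+))>0$, then $E(\Psi_+)\in\fC(\Phi)$.
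\end{enumerate}
\end{theorem}

The case $m(\cSeq(\Psi_+))=1$ is~\eqref{eq:JPS}, with no auxiliary assumption. The
precessing spins show that $\fD(\Phi)$ cannot be replaced by $\fC(\Phi)$ in
Part~\textbf{(i)}.

The variational theory extends to the oscillating case. Let $s$ be the specific
entropy. For self-adjoint $A$ put $P(A)=\max_{\nu\in\cSI}(s(\nu)-\nu(A))$, and
let $\cSeq(A)$ be the set of maximizers.

\begin{theorem}\label{thm:B}
Let $\Phi\in\cBsd$, and suppose that all weak$^\ast$ limit points of $\omega_t$ as
$t\to\infty$ are Gibbsian. Then every $\omega_+\in\Sigma_+(\omega,\Phi)$ satisfies
\[
s(\omega_+)=\min_{A\in\fD(\Phi)}\big(P(A)+\omega(A)\big).
\]
If $A$ is a minimizer, there is a set $\mathcal T\subset\RR_+$ of density one with
the following property: whenever $\mathcal T\ni t_j\to\infty$,
$\omega_{t_j}\to\eta$ and $\|\tau_\Phi^{-t_j}(A)-B\|_{\rm I}\to0$, one has
$\eta\in\cSeq(B)$.
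\end{theorem}

Thus the state follows the equilibrium states of a single almost periodic
trajectory $\tau_\Phi^{-t}(A)$. Time-dependent generalized Gibbs ensembles of this
kind were proposed on physical grounds in~\cite{MBJ}.

We turn to the second limitation. Thermal equilibrium is deduced
in~\cite[Theorem~1.5]{JPS} from two assumptions: that $\Psi_+$ has finite range,
and that the energy is the only finite-range constant of the motion. Absence of
further finite-range conserved quantities is known for many models, following
Shiraishi~\cite{Sh,ST}, and for almost all spin-$\frac12$ chains of a given
range~\cite{DHM}. There is, however, no a priori reason for $\Psi_+$ to have
finite range. Shiraishi's method starts from the terms of maximal range, and it
has given only partial results on quasi-local quantities~\cite[Appendix]{ST}.
We remove both assumptions for an explicit family of interactions.

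Take spins with basis $|0\rangle,|1\rangle$, let $b_x=|0\rangle\langle1|_x$, and
let $\Pi_x$ be the projection onto the span of the two words $101101$ and
$010010$ on the sites $x+e_1,\dots,x+6e_1$. Let $\Phi_\lambda$ be the interaction
with formal Hamiltonian
\begin{equation}\label{eq:model}
\sum_{x\in\ZZ^d}\Big(b_xb_{x+e_1}+b^\ast_xb^\ast_{x+e_1}+\lambda\,\Pi_x
+\lambda\sum_{i=2}^d\Pi_x\Pi_{x+e_i}\Big).
\end{equation}
We write $\sim$ for physical equivalence. The set $\cSeq(\omega,\Phi)$ of thermal
states consists of the $\nu\in\bigcup_{\beta\in\RR}\cSeq(\beta\Phi)$ with
$\nu(E(\Phi))=\omega(E(\Phi))$. At most one value of $\beta$ contributes to
it~\cite[Section~3.2]{JPS}.

\begin{theorem}\label{thm:C}
For every $d\ge1$ there is $\lambda_0>0$ such that the following hold for
$\Phi=\Phi_\lambda$, $0<|\lambda|<\lambda_0$, and for every $\omega\in\cSI$.
\begin{enumerate}
\item If $\Psi\in\cBs$ and $E(\Psi)\in\fC(\Phi)$, then $\Psi\sim\beta\Phi$ for some
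$\beta\in\RR$.
\item In every DSS, almost every Gibbsian ergodic component lies in
$\bigcup_\beta\cSeq(\beta\Phi)$.
\item A DSS is Gibbsian if and only if it lies in $\cSeq(\omega,\Phi)$.
\item If all limit points of $\omega_t$ as $t\to\infty$ are Gibbsian, then
$\omega_t$ approaches $\cSeq(\omega,\Phi)$ along a set of times of density one.
For $d=1$, $\cSeq(\omega,\Phi)$ is then a single state.
\end{enumerate}
\end{theorem}

The proof applies to an infinite-dimensional family of perturbations in place of
the terms proportional to $\lambda$; see Definition~\ref{def:adm}.

We end this Introduction with two remarks.

The plan of deriving a conservation law from a stationary Gibbs state, and of
classifying such laws by collisions of finitely many particles, is that of
Gurevich and Suhov in classical mechanics~\cite{GS}. That scattering restricts
conserved charges is the idea of the Coleman--Mandula theorem~\cite{CM}, and the
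role of three-body diffraction in one dimension is familiar from the theory of
integrable systems~\cite{Su}. For an interaction of infinite range one must also
exclude bound states of arbitrarily many particles. We do so with a positive
commutator, as Lavine did for repulsive potentials~\cite{La}.

We do not prove that the large-time states of~\eqref{eq:model} are Gibbsian, so
thermalization itself remains open. So does the analogue of
Theorem~\ref{thm:C} for generic finite-range interactions. Our models conserve a
staggered magnetization. It vanishes in every translation-invariant state, and
so contributes nothing to $\fC(\Phi)$, but the proof depends on it.

Section~\ref{sec:qss} shows that a Gibbsian state determines its interaction
covariantly, and gives the counterexample to \textbf{(SD)}.
Theorem~\ref{thm:A} is proved in Section~\ref{sec:dss}. Section~\ref{sec:cm}
contains the analysis of the models. Theorems~\ref{thm:B} and~\ref{thm:C} are
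proved in Sections~\ref{sec:ae} and~\ref{sec:ate}.

\section{Quantum spin systems}\label{sec:qss}

\subsection{Setting}

We write $\fA_X$, $\fAloc$ and $\fAr$ for the observables in $X$, the local ones
and the self-adjoint ones. Translations are denoted by $\varphi^x$ and the unique
tracial state by $\tr$. Limits in $\Lambda$ are taken along centered cubes. For
$\Psi\in\cBs$,
\[
E(\Psi)=\sum_{X\ni0}\frac{\Psi(X)}{|X|},\qquad
H_\Lambda(\Psi)=\sum_{X\subset\Lambda}\Psi(X),\qquad
\delta_\Psi=\sum_X\i[\Psi(X),\,\cdot\,]\ \text{ on }\fAloc,
\]
and $\Psi\in\cBsd$ means that both spaces $(1\pm\delta_\Psi)\fAloc$ are dense. The
surface energy $W_\Lambda(\Psi)$ is the sum of the $\Psi(X)$ with $X$ meeting both
$\Lambda$ and $\Lambda^c$. The norms of these terms add up to $o(|\Lambda|)$. We
write $A\sim B$ if $\nu(A-B)$ is independent of $\nu\in\cSI$, and $\Psi\sim\Psi'$
if $E(\Psi)\sim E(\Psi')$.

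The following facts are standard; see~\cite[Section~2]{JPS}. The entropy $s$ is
affine and upper semicontinuous on the simplex $\cSI$. The set
$\cSeq(\Psi)=\cSeq(E(\Psi))$ is a closed face of $\cSI$. For $\nu\in\cSI$,
\[
\nu(E(\Psi))=\lim_\Lambda\frac{\nu(H_\Lambda(\Psi))}{|\Lambda|},\qquad
P(E(\Psi))=\lim_\Lambda\frac1{|\Lambda|}\log\Tr\e^{-H_\Lambda(\Psi)}.
\]
The seminorm $\|\cdot\|_{\rm I}$ is the quotient seminorm of $\fAr$ by a closed
subspace, so it is complete, and $|P(A)-P(B)|\le\|A-B\|_{\rm I}$. Finally,
$E(\Phi)\in\fC(\Phi)$ for $\Phi\in\cBsd$.

\subsection{Thermodynamic formalism}

Let $\Psi\in\cBsd$ and $\eta\in\cSeq(\Psi)$. Then $\eta$ is a KMS state for
$\tau_\Psi$ (\cite{AM}; see~\cite[Theorem~2.20]{JPS}). It therefore satisfies the
Gibbs condition~\cite[Section~6.2.2]{BR}: its perturbation $\eta'$ by
$-W_\Lambda(\Psi)$ is the product of the Gibbs state of $H_\Lambda(\Psi)$ and a
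state on $\fA_{\Lambda^c}$. With $S$ denoting Araki's relative entropy, the
perturbation formula~\cite[Chapter~12]{OP} gives, for every state $\rho$,
\begin{equation}\label{eq:pert}
S(\rho|\eta')=S(\rho|\eta)-\rho(W_\Lambda(\Psi))+z_\Lambda,\qquad
|z_\Lambda|\le\|W_\Lambda(\Psi)\|.
\end{equation}
For $A\in\fAr$ put $A_\Lambda=\sum_{x\in\Lambda}\varphi^x(A)$ and
$c_\eta(A)=\sup_\rho(-\rho(A)-S(\rho|\eta))$, the supremum being over all states
on $\fA$. Free energy densities of the following kind go back to Hiai and
Petz~\cite{HP}.

\begin{lemma}\label{lem:HP}
For $A\in\fAr$, $\lim_\Lambda|\Lambda|^{-1}c_\eta(A_\Lambda)=P(E(\Psi)+A)-P(E(\Psi))$.
\end{lemma}
\begin{proof}
Both $c_\eta$ and $P$ are $1$-Lipschitz, so we may take $A$ local. There is then a
finite-range $\Theta$ with $\|A_\Lambda-H_\Lambda(\Theta)\|=o(|\Lambda|)$.
By~\eqref{eq:pert}, $|c_\eta-c_{\eta'}|\le2\|W_\Lambda(\Psi)\|=o(|\Lambda|)$.
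Relative entropy decreases under restriction to $\fA_\Lambda$, and it is unchanged
if $\rho$ is a product with the same exterior factor as $\eta'$. The
finite-dimensional variational principle therefore gives
\[
c_{\eta'}(H_\Lambda(\Theta))=\log\Tr\e^{-H_\Lambda(\Psi+\Theta)}-\log\Tr\e^{-H_\Lambda(\Psi)}.
\]
Divide by $|\Lambda|$ and pass to the limit.
\end{proof}

\begin{proposition}\label{prop:cov}
Let $\alpha$ be an automorphism of $\fA$ commuting with translations. Then
$P\circ\alpha=P$. If $\Psi,\Psi'\in\cBsd$, $\eta\in\cSeq(\Psi)$ and
$\eta\circ\alpha\in\cSeq(\Psi')$, then $\alpha(E(\Psi'))\sim E(\Psi)$.
\end{proposition}
\begin{proof}
Write $E=E(\Psi)$ and $E'=E(\Psi')$. Relative entropy is invariant under
automorphisms, so $c_{\eta\circ\alpha}(A_\Lambda)=c_\eta(\alpha(A)_\Lambda)$. By
Lemma~\ref{lem:HP},
\[
P(E'+A)-P(E')=P(E+\alpha(A))-P(E).
\]
The choice $\Psi=\Psi'=0$, $\eta=\tr$ gives $P\circ\alpha=P$. In general, with
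$B=\alpha(E')-E$ and $c=P(E')-P(E)$, the identity then says that
$P(\,\cdot\,+B)=P+c$. Hence $-k\nu(B)\le P(kB)=P(0)+kc$ for all $k\in\ZZ$ and
$\nu\in\cSI$, which forces $\nu(B)=-c$.
\end{proof}

\subsection{The SD conjecture}

Put $H^t_\Lambda=\e^{-\i tH_\Lambda(\Phi)}H_\Lambda(\Psi)\e^{\i tH_\Lambda(\Phi)}$.
Property \textbf{(SD)}~\cite[Definition~4.4]{JPS} requires, among other things,
that $H_\Lambda^t-H^t_{\Lambda\setminus\{0\}}$ converge in norm for all small $t$.

\begin{proposition}\label{prop:SD}
In every dimension there is a pair $(\Phi,\Psi)\in\cBsd\times\cBsd$ without
property \textup{\textbf{(SD)}}.
\end{proposition}
\begin{proof}
Let $\Psi$ be the field $b_x+b_x^\ast$. Let
$\Phi(X)=|X|^{-5/2}\prod_{x\in X}b_x^\ast b_x$ if $X$ is an interval parallel to
$e_1$, and $\Phi(X)=0$ otherwise. Then $\|\Phi\|_{\rm s}=\sum_nn^{-3/2}<\infty$.
Consider the $C^\ast$-algebra generated by $\fA_\Lambda$ and all $b_x^\ast b_x$. On
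its local elements $\delta_\Phi$ agrees with the inner derivation defined by
$H_\Lambda(\Phi)+W_\Lambda(\Phi)$. The closures of $(1\pm\delta_\Phi)\fAloc$ thus
contain this algebra, so $\Phi\in\cBsd$.

If \textbf{(SD)} held, the norms
\[
\|[H_\Lambda^t,b_0]\|=\big\|[H_\Lambda(\Psi),\e^{\i tH_\Lambda(\Phi)}b_0\e^{-\i tH_\Lambda(\Phi)}]\big\|
\]
would be bounded in $\Lambda$ for small $t$. Apply the last commutator to the
vector $|1\cdots1\rangle$. The component with zeros exactly at $0$ and $ye_1$ has
modulus $|1-\e^{\i tJ_{y,\Lambda}}|$, where $J_{y,\Lambda}$ is the sum of
$\|\Phi(X)\|$ over $\{0,ye_1\}\subset X\subset\Lambda$. Now
\[
J_y=\lim_\Lambda J_{y,\Lambda}=\sum_{n>|y|}(n-|y|)n^{-5/2}\asymp|y|^{-1/2}.
\]
Hence $\sum_{y\ne0}|1-\e^{\i tJ_y}|^2=\infty$ for every $t\neq0$, and Fatou's lemma
gives a contradiction.
\end{proof}

\section{Dynamical steady states}\label{sec:dss}

We prove a stronger form of Theorem~\ref{thm:A}, which keeps track of the norm of
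$\cBs$.

\begin{definition}
An interaction $\Psi\in\cBs$ is \emph{recurrent} for $\tau_\Phi$ if there are
$t_j\to+\infty$ and $\Psi_j\to\Psi$ in $\cBs$ such that
$\tau_\Phi^{t_j}(E(\Psi_j))\sim E(\Psi)$ for all $j$.
\end{definition}

If $E(\Psi)\in\fC(\Phi)$, then $\Psi$ is recurrent, with $\Psi_j=\Psi$.

\begin{theorem}\label{thm:rec}
Let $\Phi\in\cBsd$ and let $m$ be a Borel probability measure on $\cSI$, invariant
under the flow $\eta\mapsto\eta_t$.
\begin{enumerate}
\item For $m$-almost every $\eta$, each $\Psi\in\cBsd$ with $\eta\in\cSeq(\Psi)$ is
recurrent and satisfies $E(\Psi)\in\fD(\Phi)$.
\item If $\Psi\in\cBsd$ and $m(\cSeq(\Psi))>0$, then $E(\Psi)\in\fC(\Phi)$.
\end{enumerate}
\end{theorem}
\begin{proof}
\textbf{(i)} For given $A$, $\epsilon$ and sign, the condition
$\dist(A,(1\pm\delta_\Psi)\fAloc)<\epsilon$ is open in $\Psi$. Hence $\cBsd$ is a
$G_\delta$ subset of the separable Banach space $\cBs$. The relation
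$\eta\in\cSeq(\Psi)$ is closed in $\cSI\times\cBs$. For open $U\subset\cBs$, the set
\[
\mathcal G(U)=\bigcup_{\Psi\in U\cap\cBsd}\cSeq(\Psi)
\]
is therefore analytic, and so $m$-measurable~\cite[Theorem~21.10]{Ke}. Fix a
countable base of open sets $U$. By Birkhoff's theorem, almost every $\eta$ has the
following property: for each basic $U$ with $\eta\in\mathcal G(U)$, the set
$\mathcal N_U$ of integers $n\ge1$ with $\eta_n\in\mathcal G(U)$ has positive
density.

Take such an $\eta$, let $\eta\in\cSeq(\Psi)$ with $\Psi\in\cBsd$, and put
$E=E(\Psi)$. Choose a basic $U\ni\Psi$ of diameter less than $\epsilon$. For
$n\in\mathcal N_U$, Proposition~\ref{prop:cov} gives $\Psi'\in U$ with
$\tau_\Phi^n(E(\Psi'))\sim E$. Since $\epsilon$ is arbitrary, $\Psi$ is recurrent.

The constant in this equivalence is $\tr(E(\Psi')-E)$, so
$\|\tau_\Phi^n(E)-E\|_{\rm I}<2\epsilon$ for $n\in\mathcal N_U$. If $a,a'\in\ZZ$ and
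$\|\tau_\Phi^a(E)-\tau_\Phi^{a'}(E)\|_{\rm I}\ge4\epsilon$, then $\mathcal N_U+a$ and
$\mathcal N_U+a'$ are disjoint, because $\tau_\Phi$ preserves $\|\cdot\|_{\rm I}$. A
set of positive density has only boundedly many disjoint translates. Thus
$\{\tau^a_\Phi(E)\}_{a\in\ZZ}$ is totally bounded, and by strong continuity so is the
whole orbit.

\textbf{(ii)} The sets $\{\eta\mid\eta_t\in\cSeq(\Psi)\}$, $0\le t\le\epsilon$, have
the same positive measure, so two of them meet. By Proposition~\ref{prop:cov},
$\tau^t_\Phi(E(\Psi))\sim E(\Psi)$ for some $t\in(0,\epsilon]$. Evaluation in $\tr$
shows that the constant is zero. The closed group of all $t$ with
$\|\tau_\Phi^t(E(\Psi))-E(\Psi)\|_{\rm I}=0$ thus has arbitrarily small positive
elements, and equals $\RR$.
\end{proof}

A DSS is stationary and its ergodic decomposition is unique, so this decomposition
is invariant under the flow. Theorem~\ref{thm:A} follows.

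\section{Constants of the motion}\label{sec:cm}

\subsection{The models}

A \emph{row} is a line of $\ZZ^d$ parallel to $e_1$, and a \emph{block} is a set of
three consecutive sites in a row. We regard $|1\rangle$ as a particle. A
\emph{configuration} is a finite set $Y$ of occupied sites. The vacuum
representation of $\fA$ acts on $\bigoplus_{n\ge0}\fh_n$, where $\fh_n$ is the
$\ell^2$ space of $n$-point configurations. The empty configuration is denoted by
$\Omega$ and the particle number by $N$. Let $\vartheta$ be the automorphism
exchanging $b_x$ and $b_x^\ast$ at every site, and $\Gamma$ the one which does so
only where $x_1$ is odd. Then
\begin{equation}\label{eq:Gamma}
\varphi^x\circ\Gamma=\Gamma\circ\vartheta^{x_1}\circ\varphi^x.
\end{equation}

\begin{definition}\label{def:adm}
Let $V$ be the formal sum of all translates of finitely many self-adjoint local
terms $v$. We call $V$ \emph{admissible} if the following hold.
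\begin{enumerate}
\item Each $v$ conserves the particle number, and $\vartheta(v)=v$.
\item Each $v$ lies in some $\fA_Z$, where $Z$ is a union of intervals $Z_\ell$ in
distinct rows $\ell$. It annihilates the configuration $Y$ unless every
$Y\cap Z_\ell$ contains a block.
\item On $\fh_3$ and $\fh_4$, $V$ is a multiplication operator, strictly positive on
the configurations that contain a block.
\end{enumerate}
\end{definition}

Fix an admissible $V$ and put
\[
H=H_0+\lambda V,\qquad H_0=\sum_x(b_x^\ast b_{x+e_1}+b^\ast_{x+e_1}b_x).
\]
On each $\fh_n$ the matrix of $H$ has bounded absolute row and column sums, and
$H\Omega=0$. Let $\Phi_\lambda$ be the interaction whose terms are the images
under $\Gamma$ of those of $H$. It is translation invariant by~\eqref{eq:Gamma},
and $\Gamma\circ\tau_{\Phi_\lambda}^t\circ\Gamma$ is implemented by $\e^{\i tH}$.

The model~\eqref{eq:model} is of this form. Indeed, $\Gamma(\Pi_x)$ projects onto
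the words $111000$ and $000111$, and one of these words occurs in every
configuration of at most four particles that contains a block.

\begin{theorem}\label{thm:rigid}
For each admissible $V$ there is $\lambda_0>0$ such that, for
$0<|\lambda|<\lambda_0$, every $\Psi\in\cBs$ which is recurrent for
$\tau_{\Phi_\lambda}$ satisfies $\Psi\sim\beta\Phi_\lambda$ for some $\beta\in\RR$.
\end{theorem}

The rest of this section proves the theorem. We write $\psi_t=\e^{-\i tH}\psi$.

\subsection{Absence of bound states}

For $n\ge1$ and $K\in(\RR/2\pi\ZZ)^d$, let $\fh_n(K)$ be the space of functions on
$n$-point configurations which satisfy $F(Y+x)=\e^{\i K\cdot x}F(Y)$ and are square
summable modulo translations. The space $\fh_n$ is the direct integral of these
fibers, and translation-invariant matrices act on each of them.

Order $\ZZ^d$ lexicographically, comparing $x_1$ last. Hops within a row preserve
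the order of the particles. This identifies $\fh_n$ with
$\bigwedge^n\ell^2(\ZZ^d)$, and $H_0$ with the free fermion Hamiltonian of
dispersion $2\cos(k\cdot e_1)$. On $\fh_n(K)$ it is multiplication by a
real-analytic function on a torus. That function is non-constant if
\begin{equation}\label{eq:nK}
n\ge3,\qquad\text{or}\qquad n=2\ \text{ and }\ K_1\ne\pi,
\end{equation}
and the spectrum is then purely absolutely continuous. If $n=2$ and $K_1=\pi$,
then $H=H_0=0$.

In each row $\ell$, number the particles $1,\dots,n_\ell$ from left to right. Let
$\Delta_j$ be the number of empty sites between particles $j$ and $j+1$, with
$\Delta_j=\infty$ if either is absent. Let $\sL_{\ell,j}$ move particle $j$ one
step to the left, with result zero when this is impossible. Let $\sG_{\ell,j}$ be
the indicator of $\{\Delta_j=0,\ \min(\Delta_{j-1},\Delta_{j+1})\le1\}$. The
operators
\[
D=\sum_{\ell,j}2^{-j}(\sL_{\ell,j}-\sL_{\ell,j}^\ast),\qquad
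G=\sum_{\ell,j}2^{-j}\sG_{\ell,j}
\]
are bounded on each $\fh_n$ and translation invariant. A single hop either leaves
a block $111$ intact or turns it into $1011$ or $1101$. Therefore:
\begin{equation}\label{eq:obs}
\parbox{0.82\textwidth}{If $Y$ equals, or is one hop away from, a configuration
containing a given block, then $\sG_{\ell,j}(Y)=1$ for some particle $(\ell,j)$
located at a site of that block.}
\end{equation}

\begin{lemma}\label{lem:comm}
There is a constant $c$, independent of $n$ and $K$, such that on $\fh_n(K)$
\[
[H_0,D]\ge\tfrac1{12}G,\qquad\pm[V,D]\le cG.
\]
\end{lemma}
\begin{proof}
The matrices involved connect only configurations whose barycenters are a bounded
distance apart. Their fibers are thus norm continuous in $K$, and it suffices to
prove the inequalities on $\fh_n$.

For the first one we may consider a single row, where
$H_0=\sum_j(\sL_j+\sL_j^\ast)$. Let $\sP_j$ be the indicator of $\Delta_j=0$, and
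let $\sR_j=\sL_{j+1}\sL_j\sP_j$, which moves an adjacent pair to the left. Then
\[
[\sL_j^\ast,\sL_j]=\sP_j-\sP_{j-1},\qquad[\sL_{j+1},\sL_j]=\sR_j,
\]
while $[\sL_i^\ast,\sL_j]=0$ for $i\ne j$ and $[\sL_i,\sL_j]=0$ for $|i-j|\ge2$.
Hence
\[
[H_0,D]=\sum_j2^{-j-1}\sF_j,\qquad\sF_j=2\sP_j+\sR_j+\sR_j^\ast.
\]
Freeze all particles except the adjacent pair $(j,j+1)$. The positions $y$
available to the pair form an interval, on which the quadratic form of $\sF_j$ is
$\sum_y|\psi(y)+\psi(y+1)|^2$, with $\psi$ extended by zero. This sum bounds
$|\psi|^2$ at an endpoint of the interval, and it bounds $\frac12|\psi|^2$ at the
next point. There are at most two endpoints, so $\sG_j\le6\sF_j$. The first
inequality follows.

For the second, take a term $v$ of $V$. It commutes with the part $D_\ell$ of $D$
belonging to a row $\ell$, unless $\ell$ meets $Z$. In that case let $a$ be the
leftmost site of $Z_\ell$. The label of a particle depends only on the sites to
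its left, so the weighted hops across bonds lying strictly to the left of $a$
commute with $v$. Let $i$ be the number of particles of $Y$ in $\ell$ strictly to
the left of $a-e_1$. Neither $v$ nor the remaining hops change $i$, and these hops
move particles with labels $j>i$. Consequently
\[
\sum_{Y'}|[v,D_\ell](Y',Y)|\le C2^{-i},
\]
with $C$ depending only on $V$. The left side vanishes unless $Y$ is at most one
hop away from having a block in $Z_\ell$. By~\eqref{eq:obs}, there is then a
particle $j\le i+|Z_\ell|+1$ located in $Z_\ell$ with $\sG_{\ell,j}(Y)=1$. Each site
belongs to boundedly many of the sets $Z$. Summation over $v$ and $\ell$ gives
$\sum_{Y'}|[V,D](Y',Y)|\le cG(Y)$. Since $[V,D]$ is self-adjoint, this implies
$\pm[V,D]\le cG$.
\end{proof}

From now on $|\lambda|<1/(12c)$.

\begin{proposition}\label{prop:ac}
Under~\eqref{eq:nK}, the spectrum of $H$ on $\fh_n(K)$ is purely absolutely
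continuous.
\end{proposition}
\begin{proof}
We use the Kato--Putnam theorem~\cite[Theorems~XIII.23 and~XIII.28]{RS}: if $H$
and $A$ are bounded and self-adjoint and $\i[H,A]\ge0$, then the range of
$\i[H,A]$ lies in the absolutely continuous subspace of $H$. Take $A=-\i D$. By
Lemma~\ref{lem:comm}, the singular subspace of $H$ lies in $\ker G$, which lies in
$\ker V$ by~\eqref{eq:obs}. On this invariant subspace $H$ agrees with $H_0$,
which has no singular spectrum. The subspace is therefore zero.
\end{proof}

The Riemann--Lebesgue lemma gives two consequences. Under~\eqref{eq:nK},
\begin{equation}\label{eq:norec}
\xi_j\to\xi\ \text{ in }\fh_n(K),\quad\xi=\e^{\i t_jH}\xi_j,\quad t_j\to\infty
\qquad\Longrightarrow\qquad\xi=0.
\end{equation}
Moreover, the indicator of the configurations of diameter at most $R$ has finite
rank in each fiber. By dominated convergence in $K$,
\begin{equation}\label{eq:decay}
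1_{\{\operatorname{diam}\le R\}}\,\e^{-\i tH}\to0\quad\text{strongly on $\fh_n$ as
$|t|\to\infty$, for $n\ge2$.}
\end{equation}

\subsection{Interactions in the vacuum representation}

For $p\in\{0,\pi e_1\}$, let $\cW_p$ be the Banach space of families of
self-adjoint $\Theta(X)\in\fA_X$ such that
$\Theta(X+x)=\e^{\i p\cdot x}\varphi^x(\Theta(X))$ and $\|\Theta\|_{\rm s}<\infty$.
The finite-range families are dense in it. For summable functions $\phi,\psi$ on
configurations of bounded cardinality, put
\[
Q_\Theta(\phi,\psi)=\sum_X\big\langle\phi,\big(\Theta(X)-\langle\Omega,\Theta(X)\Omega\rangle\big)\psi\big\rangle.
\]
Only the sets $X$ meeting $Y\cup Y'$ contribute to $Q_\Theta(Y,Y')$, so the series
converges absolutely. The domain of $Q_\Theta$ is invariant under $\e^{-\i tH}$.

Let $b_J=\prod_{x\in J}b_x$. Every $A\in\fA_X$ has a unique expansion
$A=\sum_{I,J\subset X}A(I,J)b_I^\ast b_J$. Put $\kappa(\emptyset,\emptyset)=0$, and
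otherwise $\kappa(I,J)=\sum_{X\supset I\cup J}\Theta(X)(I,J)$. Then
\begin{equation}\label{eq:normal}
Q_\Theta(Y,Y')=\sum_{I\subset Y,\ J\subset Y',\ Y\setminus I=Y'\setminus J}\kappa(I,J).
\end{equation}
Let $\kappa^{a,n}$ be the part of $\kappa$ with $|I|=a$ and $|J|=n$. It is the
adjoint of $\kappa^{n,a}$.

\begin{lemma}\label{lem:kernel}
For $a,n\ge1$, $\kappa^{a,n}$ is an operator $\fh_n\to\fh_a$ and $\kappa^{a,0}$ is
a vector in $\fh_a(p)$. Their norms, and the norm of the form $Q_\Theta$ on
$\fh_n$, are at most $C\|\Theta\|_{\rm s}$, with $C$ depending only on $a$ and $n$.
If $n\ge2$, then $\kappa^{a,n}\e^{-\i tH}\to0$ strongly as $|t|\to\infty$,
uniformly for $\Theta$ in compact subsets of $\cW_p$.
\end{lemma}
\begin{proof}
Let $A\in\fA_X$, with coefficient matrices $A^{a,n}$. For $\psi\in\fh_n$ one has
$\sum_{|J|=n-i}\|b_J\psi\|^2=\binom ni\|\psi\|^2$. The terms of $A$ coming from
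$A^{a-i,n-i}$ therefore map $\fh_n$ to $\fh_a$ with norm at most
\begin{equation}\label{eq:binom}
\tbinom ai^{1/2}\tbinom ni^{1/2}\|A^{a-i,n-i}\|.
\end{equation}
The compression of $A$ from $n$ to $a$ particles in $X$ is $A^{a,n}$ plus these
terms with $i\ge1$. By induction, $\|A^{a,n}\|\le C\|A\|$ with $C$ independent of
$X$.

Let $1_X$ be the indicator of the configurations contained in $X$. For $a,n\ge1$,
the Cauchy--Schwarz inequality gives
\[
|\langle\phi,\kappa^{a,n}\psi\rangle|\le C\sum_X\|\Theta(X)\|\,\|1_X\phi\|\,\|1_X\psi\|
\le C\|\Theta\|_{\rm s}\|\phi\|\,\|\psi\|.
\]
Similarly, omitting the sets with $\Theta(X)=0$,
\[
\sum_{I\ni0,\,|I|=a}|\kappa(I,\emptyset)|^2\le\|\Theta\|_{\rm s}\sum_{X\ni0}
\frac{\|\Theta(X)^{a,0}\|^2}{\|\Theta(X)\|}\le C^2\|\Theta\|_{\rm s}^2.
\]
The bound on $Q_\Theta$ follows from~\eqref{eq:binom} applied to $\kappa$. The last
assertion holds for finite-range $\Theta$ by~\eqref{eq:decay}, and extends by the
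norm bound.
\end{proof}

The next lemma transfers physical equivalence to the vacuum representation.

\begin{lemma}\label{lem:transfer}
Let $\Phi$ have finite range, let $\Psi,\Psi'\in\cBs$, and suppose that
$\tau_\Phi^t(E(\Psi'))\sim E(\Psi)$. Then, for every local unitary $u$,
\[
\sum_X[\Psi(X),u]=\sum_X[\tau_\Phi^t(\Psi'(X)),u],
\]
and both series converge absolutely.
\end{lemma}
\begin{proof}
For $B\in\fA_\Lambda$ one has
$\sum_X\|[\Psi'(X),B]\|\le2|\Lambda|\|\Psi'\|_{\rm s}\|B\|$. By the Lieb--Robinson
bound~\cite{LR}, $\tau_\Phi^{-t}(u)=\sum_rB_r$, where $B_r\in\fA_{[-r,r]^d}$ and
$\|B_r\|$ decays exponentially. This proves absolute convergence. With
$A=E(\Psi)-\tau^t_\Phi(E(\Psi'))$, it remains to show that the absolutely
convergent sum
\[
M=\sum_{x\in\ZZ^d}\big(u^\ast\varphi^x(A)u-\varphi^x(A)\big)
\]
vanishes.

Let $\rho$ be a periodic state. Choose $L$ such that $\rho$ is
$L\ZZ^d$-invariant and the $u_z=\varphi^z(u)$, $z\in L\ZZ^d$, have disjoint
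supports. Let $\gamma_L$ be the product of the commuting automorphisms
$u_z^\ast\cdot u_z$, and $\gamma_L^{<z}$ the product over the points
lexicographically smaller than $z$. Telescoping over finite sets of points $z$,
followed by dominated convergence, gives
\[
\gamma_L(\varphi^x(A))-\varphi^x(A)=\sum_{z\in L\ZZ^d}\gamma_L^{<z}\big(u_z^\ast\varphi^x(A)u_z-\varphi^x(A)\big).
\]
Apply $\rho$ and sum over $x\in[0,L)^d$. The left side gives zero, because
$A\sim0$ and the translation averages of $\rho$ and $\rho\circ\gamma_L$ lie in
$\cSI$. After translating the term $z$ by $-z$, the right side gives
$\rho(\gamma_L^{<0}(M))$. As $L\to\infty$, $\gamma_L^{<0}$ tends strongly to the
identity, so $\rho(M)=0$. Periodic states are weak$^\ast$ dense, and hence $M=0$.
\end{proof}

\subsection{Recurrent interactions}

\begin{proposition}\label{prop:few}
There is $\lambda_0>0$ such that the following holds for $0<|\lambda|<\lambda_0$.
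Suppose that $\Theta_j\to\Theta$ in $\cW_p$, that $t_j\to+\infty$, and that
\begin{equation}\label{eq:R}
Q_\Theta(\phi,\psi)=Q_{\Theta_j}(\phi_{t_j},\psi_{t_j})\qquad\text{for all }\phi,\psi,j.
\end{equation}
If $p=0$, then $Q_\Theta$ is the form of $\beta H+\gamma N$ for some
$\beta,\gamma\in\RR$. If $p=\pi e_1$, then $Q_\Theta=0$.
\end{proposition}
\begin{proof}
\textbf{Step 1: a single particle cannot be removed from its row.}
Let $f_1,f_2$ be functions on a row $\ell$, with $\|f_1\|=1$, whose Fourier
transforms are smooth and supported in two arcs. Assume that the group velocities
on these arcs fill disjoint closed intervals. Any $f_2$ with smooth Fourier
transform supported in a short enough arc belongs to such a pair. Let $\chi$ be
either $\Omega$ or a summable one-particle function on another row. Put
\[
\phi=\sum_{x\in\ell}f_1(x)b_x^\ast\chi,\qquad
\psi(\{x,y\})=f_1(x)f_2(y)-f_2(x)f_1(y)\quad(x<y\text{ in }\ell).
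\]
Since $V=0$ on at most two particles, $\phi_t$ and $\psi_t$ are given by the same
formulas in terms of $f_{1,t}$, $f_{2,t}$ and $\chi_t$. Let $a\in\{1,2\}$ be the
number of particles in $\phi$. By~\eqref{eq:normal},
\begin{multline*}
Q_\Theta(\phi_t,\psi_t)=\langle\phi_t,\kappa^{a,2}\psi_t\rangle\\
+\sum_{x,y\in\ell}\overline{f_{1,t}(x)}\,\sgn(y-x)
\big(f_{1,t}(x)f_{2,t}(y)-f_{2,t}(x)f_{1,t}(y)\big)Q_\Theta(\chi_t,\{y\}).
\end{multline*}
By Lemma~\ref{lem:kernel}, the first term tends to zero and
$Q_\Theta(\chi_t,\{y\})$ is uniformly bounded. By non-stationary phase, $f_{1,t}$
and $f_{2,t}$ are carried by disjoint intervals of values of $x/t$, up to errors
$O(|t|^{-\infty})$ in $\ell^1$. Their $\ell^1$ norms are $O(|t|^{1/2})$. Thus, for a
fixed sign $\varepsilon$,
\[
Q_\Theta(\phi_t,\psi_t)=\varepsilon\sgn(t)\,Q_\Theta(\chi_t,f_{2,t})+o(1)\qquad(|t|\to\infty),
\]
uniformly for $\Theta$ in compact sets. Use this with $(\Theta_j,t_j)$ and with
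$(\Theta,-t_j)$. In view of~\eqref{eq:R}, $Q_\Theta(\phi,\psi)$ equals both
$\varepsilon Q_\Theta(\chi,f_2)$ and $-\varepsilon Q_\Theta(\chi,f_2)$. Hence
$Q_\Theta(\chi,f_2)=0$. A partition of unity in momentum now shows that
$\kappa^{0,1}=0$ and that $\kappa^{1,1}$ does not connect different rows.

\medskip\noindent\textbf{Step 2: the one-particle term.}
On a row, $\kappa^{1,1}$ is $\e^{\i p\cdot x}$ times a Fourier multiplier $q(k)$.
The function $q$ is continuous, being a uniform limit of trigonometric
polynomials by Lemma~\ref{lem:kernel}. If $p=\pi e_1$, then~\eqref{eq:R} reads
$q=q_j\e^{-4\i t_j\cos k}$ with $q_j\to q$ uniformly. The right side tends weakly
to zero, so $q=0$.

Let $p=0$, so that $q$ is real. Three particles in one row span an $H$-invariant
space $\bigwedge^3\ell^2(\ZZ)$. Let $M$ be the compression of $Q_\Theta$ to this
space, and let $M_0$ be multiplication by $q(k_1)+q(k_2)+q(k_3)$. For finite-range
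$\Theta$, $M-M_0$ annihilates the configurations in which both gaps are large. The
free evolution separates every pair of particles. By approximation,
$(M-M_0)\e^{-\i tH_0}\to0$ strongly for all $\Theta\in\cW_0$.

At fixed total momentum $K$, the operator $H-H_0$ is $w|\zeta\rangle\langle\zeta|$
with $w\ne0$, where $\zeta$ is the block. In momentum space $\zeta$ is a
Vandermonde determinant, nonzero almost everywhere. We use the scattering theory
of rank-one perturbations~\cite[Section~6.7]{Ya}. The wave operators
$U_\pm=\operatorname{s-lim}_{t\to\pm\infty}\e^{\i tH}\e^{-\i tH_0}$ exist. The
scattering operator $\mathsf S=U_+^\ast U_-$ is the identity on the orthogonal
complement of the cyclic subspace $\mathcal C_K$ generated by $H_0$ and $\zeta$.
On $\mathcal C_K$ it is the function $h(E-\i0)/h(E+\i0)$ of the energy, where
$h(z)=1+w\langle\zeta,(H_0-z)^{-1}\zeta\rangle$. The imaginary part of $h(E+\i0)$ is
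$\pi w$ times the spectral density of $\zeta$. Hence $\mathcal C_K$ is the closure of
the range of $\mathsf S-1$.

By~\eqref{eq:R}, $\e^{\pm\i t_jH}M\e^{\mp\i t_jH}\to M$ in norm. Therefore
\[
MU_\pm=\operatorname{s-lim}_j\e^{\pm\i t_jH}M\e^{\mp\i t_jH_0}=U_\pm M_0,
\]
and $M_0$ commutes with $\mathsf S$. For almost every $K$ we get
$M_0\zeta\in\mathcal C_K$. This says that $q(k_1)+q(k_2)+q(k_3)$ is, almost
everywhere on the fiber, a function of $\cos k_1+\cos k_2+\cos k_3$.

The vector field $\sum_{\rm cyclic}(\sin k_2-\sin k_3)\partial_{k_1}$ preserves
total momentum, energy, and Lebesgue measure on each fiber. Its flow thus leaves
$\sum_iq(k_i)$ invariant. In the sense of distributions,
\[
\sum_{\rm cyclic}(\sin k_2-\sin k_3)\,q'(k_1)=0,\qquad\text{that is,}\qquad
1\wedge\sin\wedge\,q'=0.
\]
So $q'$ is a linear combination of $1$ and $\sin k$, and periodicity gives
$q(k)=2\beta\cos k+\gamma$. Subtract the interaction of $\beta H+\gamma N$ from
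$\Theta$ and from all $\Theta_j$. This preserves~\eqref{eq:R}. For both values of $p$
we now have $\kappa^{0,1}=0$ and $\kappa^{1,1}=0$, and we must show that $\kappa=0$.

\medskip\noindent\textbf{Step 3: pair creation.}
Let $p=\pi e_1$. We show that $g=\kappa^{2,0}\in\fh_2(p)$ vanishes. Since $H=0$ on
this fiber, Proposition~\ref{prop:ac} does not apply. We let the created pair
collide with a second pair.

For finite-range $\Theta$, $f\in\fh_2(K)$ and $|Y|=4$, put
$(\cQ_\Theta f)(Y)=\sum_{Y'}Q_\Theta(Y,Y')f(Y')$. By~\eqref{eq:normal},
\begin{equation}\label{eq:three}
(\cQ_\Theta f)(Y)=\sum_{I\subset Y,\,|I|=2}g(I)f(Y\setminus I)
+\sum_{z\in Y}\sum_{y\ne z}\kappa(Y\setminus\{z\},\{y\})f(\{y,z\})+(\kappa^{4,2}f)(Y).
\end{equation}
The first term is bounded by $6\|g\|\|f\|$. The other two lie in $\fh_4(K+p)$. The
second has norm at most $\sqrt8\,\|\kappa^{3,1}\|\|f\|$, as one sees by translating
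$z$ to the origin. The third has norm at most $\|\kappa^{4,2}\|\|f\|$, by
continuity of the fibers in $K$. By Lemma~\ref{lem:kernel}, all three terms extend
continuously to $\Theta\in\cW_p$.

Let $T_x$ denote translation by $x$, and put $\psi^K=\sum_x\e^{\i K\cdot x}T_x\psi$.
For summable $\phi,\psi$, the function
$K\mapsto\langle\phi,\cQ_\Theta\psi^K\rangle$ is continuous and has Fourier
coefficients $Q_\Theta(\phi,T_x\psi)$. This is clear for finite range and passes to
uniform limits. So~\eqref{eq:R} gives
$\langle\phi,\cQ_\Theta\psi^K\rangle=\langle\phi_{t_j},\cQ_{\Theta_j}(\psi_{t_j})^K\rangle$
for every $K$. Fix $r\ge1$, take $\psi=\{0,re_1\}$ and $K=p$, and put $f=\psi^p$ and
$F=\cQ_\Theta f$. Since $Hf=0$, we obtain the identity of bounded functions
\begin{equation}\label{eq:F}
F=\e^{\i t_jH}\cQ_{\Theta_j}f.
\end{equation}

The exterior product $g\wedge f$ is the first sum in~\eqref{eq:three}, with a minus
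sign inserted when $I$ and $Y\setminus I$ interlace. Since $H_0g=H_0f=0$, it
satisfies $H_0(g\wedge f)=0$ pointwise. If the two pairs interlace, or if $Y$
contains a block, then $\dist(I,Y\setminus I)\le r+2$. The terms with this property
have total norm at most $C_r\|g\|$ in $\fh_4(0)$. Thus
\[
F=g\wedge f+u,\qquad u\in\fh_4(0),
\]
and $HF=\lambda V(g\wedge f)+Hu$ is a vector of $\fh_4(0)$ depending continuously on
$\Theta$. Applying $H$ to~\eqref{eq:F} and using~\eqref{eq:norec}, we find $HF=0$,
that is,
\begin{equation}\label{eq:u}
H_0u=-\lambda VF.
\end{equation}

We claim that $\langle g\wedge f,VF\rangle=0$, the pairing being the sum over
configurations modulo translations. By the bound above, it suffices to prove this
with $g$ replaced by any $g'\in\fh_2(p)$ supported on pairs of bounded diameter. The
function $F'=g'\wedge f$ is bounded, and its support consists of unions of two pairs
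of bounded diameter. Those unions which contain a block have diameter at most some
$L_0$. Let $\chi_L$ be the indicator of the configurations of width at most $L$ in
the direction $e_1$ and at most $L_0$ in the other directions. For $L\ge L_0$,
\eqref{eq:u} and $H_0F'=0$ give
\[
-\lambda\langle F',VF\rangle=\langle\chi_LF',H_0u\rangle=\langle[H_0,\chi_L]F',u\rangle.
\]
The function $[H_0,\chi_L]F'$ is bounded uniformly in $L$. It is carried by a bounded
number of translation classes, all of width $L$ or $L+1$. The right side thus tends
to zero as $L\to\infty$, and the claim follows.

Put $\xi=V^{1/2}F\in\fh_4(0)$. Lemma~\ref{lem:comm} and~\eqref{eq:u} yield
\[
\tfrac1{12}\|G^{1/2}u\|^2\le2\operatorname{Re}\langle H_0u,Du\rangle\le2|\lambda|\,\|\xi\|\,\|V^{1/2}Du\|.
\]
By~\eqref{eq:obs}, $G\ge1/8$ on the four-point configurations at most one hop away
from the support of $V$. Hence $\|V^{1/2}u\|$ and $\|V^{1/2}Du\|$ are bounded by a
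constant times $\|G^{1/2}u\|$. It follows that $\|V^{1/2}u\|\le c'|\lambda|\|\xi\|$,
with $c'$ depending only on $V$. By the claim,
\[
\|\xi\|^2=\langle u,VF\rangle\le c'|\lambda|\,\|\xi\|^2.
\]
Take $\lambda_0=\min(1/(12c),1/c')$. Then $\xi=0$ and $V^{1/2}u=0$, so $g\wedge f$
vanishes on all configurations that contain a block.

Label the sites of the row through the origin by integers, and put
$g_i=g(\{0,i\})$. For $r=2$, evaluation at $\{-1,0,1,y\}$ gives $g(\{0,y\})=0$ if $y$
lies in another row or if $y\ge4$. It gives $2g_2=0$ for $y=2$, and $g_1+g_3=0$ for
$y=3$. For $r=4$, evaluation at $\{-1,0,1,5\}$ gives $g_1=0$. Hence $g=0$.

\medskip\noindent\textbf{Step 4: induction on the number of particles.}
Let $n\ge2$, and suppose that $\kappa^{a',n'}=0$ for all $a'\le n'<n$.
By~\eqref{eq:R} and the triangular form of~\eqref{eq:normal}, the same holds for the
kernels $\kappa_j$ of $\Theta_j$. For $1\le a\le n$, \eqref{eq:R} then reduces to
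\[
\kappa^{a,n}=\e^{\i t_jH}\kappa_j^{a,n}\e^{-\i t_jH}.
\]
The right side tends strongly to zero by Lemma~\ref{lem:kernel}, so
$\kappa^{a,n}=0$. For $a=0$ we have $\kappa^{n,0}=\e^{\i t_jH}\kappa_j^{n,0}$ in
$\fh_n(p)$. This vector vanishes by~\eqref{eq:norec}, or by Step~3 if $n=2$ and
$p=\pi e_1$. The induction is complete, and taking adjoints gives $\kappa=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
Let $\Psi$ be recurrent, with sequences $t_j$ and $\Psi_j$. Apply $\Gamma$ to the
identity of Lemma~\ref{lem:transfer}, multiply on the left by $\Gamma(u)^\ast$, and
take the vacuum expectation. For $\psi=\Gamma(u)\Omega$ this gives
\[
Q_{\Gamma\Psi}(\psi,\psi)=Q_{\Gamma\Psi_j}(\psi_{t_j},\psi_{t_j}).
\]
Every finitely supported unit vector is of this form. By polarization and
$\ell^1$-continuity, \eqref{eq:R} holds for $\Gamma\Psi$ and $\Gamma\Psi_j$.

Put $\Theta^\pm=\frac12\Gamma(\Psi\pm\vartheta\Psi)$, and define $\Theta_j^\pm$
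likewise. By~\eqref{eq:Gamma}, $\Theta^+\in\cW_0$ and $\Theta^-\in\cW_{\pi e_1}$. The
two forms $Q_{\Theta^\pm}$ are respectively even and odd under $T_{e_1}$, which
commutes with $H$. Each therefore satisfies~\eqref{eq:R}.
Proposition~\ref{prop:few} shows that $Q_\Theta=0$ for $\Theta=\Theta^-$ and for
$\Theta=\Theta^+-\beta\,\Gamma\Phi_\lambda-\gamma N$, with suitable $\beta,\gamma$.

If $Q_\Theta=0$, testing on unit vectors in $\fA_\Lambda\Omega$ shows that
$H_\Lambda(\Theta)$ is within $o(|\Lambda|)$ of a scalar in norm. Indeed, the terms
outside $\Lambda$ do not contribute, and the surface terms are $o(|\Lambda|)$. Now
$H_\Lambda(\Theta^+-\beta\,\Gamma\Phi_\lambda)$ is $\vartheta$-invariant, whereas
$\vartheta$ maps the particle number $N_\Lambda$ to $|\Lambda|-N_\Lambda$. This forces
$\gamma=0$. Adding the two estimates and applying $\Gamma$, we see that
$H_\Lambda(\Psi-\beta\Phi_\lambda)$ is within $o(|\Lambda|)$ of a scalar. Hence
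$\Psi\sim\beta\Phi_\lambda$.
\end{proof}

\section{Approach to equilibrium}\label{sec:ae}

Let $\cL$ be the compact set of limit points of $\omega_t$ as $t\to\infty$. An
\emph{occupation measure} is a weak limit point, as $T\to\infty$, of the probability
measures $T^{-1}\int_0^T\delta_{\omega_t}\d t$ on $\cSI$. Occupation measures are
invariant under the flow and carried by $\cL$, and every DSS is the barycenter of
one of them. Fix a metric for the weak$^\ast$ topology. If a compact set
$\mathcal K$ carries every occupation measure, the time average of
$\dist(\omega_t,\mathcal K)$ tends to zero. By the Koopman--von Neumann lemma,
\begin{equation}\label{eq:KvN}
\dist(\omega_t,\mathcal K)\to0\quad\text{along a set of times of density one.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $A\in\fD(\Phi)$ and $\eta=\lim\omega_{t_j}\in\cL$. Along a subsequence,
$\tau_\Phi^{-t_j}(A)$ converges for $\|\cdot\|_{\rm I}$ to some $B$. Since
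$P\circ\tau_\Phi^t=P$ by Proposition~\ref{prop:cov},
\begin{equation}\label{eq:var}
P(A)+\omega(A)=\lim_j\Big(P(\tau_\Phi^{-t_j}(A))+\omega_{t_j}(\tau_\Phi^{-t_j}(A))\Big)
=P(B)+\eta(B)\ge s(\eta),
\end{equation}
with equality exactly when $\eta\in\cSeq(B)$. Let $s_\ast$ be the infimum of the left
side over $\fD(\Phi)$. Then $s\le s_\ast$ on $\cL$.

Let $m$ be an occupation measure. By the hypothesis and Theorem~\ref{thm:rec},
$m$-almost every $\eta$ lies in $\cSeq(B)$ for some $B\in\fD(\Phi)$. Choose
$t_j\to\infty$ such that $\omega_{t_j}\to\eta$ and $\tau_\Phi^{t_j}(B)$ converges to
some $A\in\fD(\Phi)$. Then $\tau_\Phi^{-t_j}(A)\to B$, and equality holds
in~\eqref{eq:var}. So the infimum is attained, and $s(\eta)=s_\ast$.

The set $\mathcal K=\{\eta\in\cL\mid s(\eta)\ge s_\ast\}$ is compact and carries every
occupation measure. An affine upper semicontinuous function satisfies the
barycentric formula, so every DSS has entropy $s_\ast$. Take for $\mathcal T$ the set
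of times in~\eqref{eq:KvN}. Every limit $\eta$ along $\mathcal T$ has entropy
$s_\ast$, and for a minimizer $A$ this gives equality in~\eqref{eq:var}.
\end{proof}

\section{Approach to thermal equilibrium}\label{sec:ate}

The following argument applies to $\Phi=\Phi_\lambda$ for every admissible $V$, with
$\lambda_0$ as in Theorem~\ref{thm:rigid}.

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Conserved interactions are recurrent, so Part~\textbf{(i)} is contained in
Theorem~\ref{thm:rigid}.

Let $m$ be any flow-invariant probability measure on $\cSI$. By
Theorems~\ref{thm:rec} and~\ref{thm:rigid}, $m$-almost every Gibbsian state lies in
$\cSeq(\beta\Phi)$ for some $\beta$. Taking for $m$ the ergodic decomposition of a
DSS gives Part~\textbf{(ii)}.

All DSS and all elements of $\cL$ have the same specific energy as $\omega$. Taking
for $m$ the point mass at a DSS therefore shows that a Gibbsian DSS lies in
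$\cSeq(\omega,\Phi)$. The converse holds because $\beta\Phi\in\cBsd$. This is
Part~\textbf{(iii)}.

Under the hypothesis of Part~\textbf{(iv)}, every occupation measure is carried by
the compact set $\cSeq(\omega,\Phi)$, and~\eqref{eq:KvN} applies. For $d=1$ this set
is a singleton by Araki's uniqueness theorem~\cite{Ar}.
\end{proof}

\begin{thebibliography}{JPS26b}
\small
\bibitem[AM03]{AM} H.~Araki and H.~Moriya, Equilibrium statistical mechanics of
fermion lattice systems. Rev. Math. Phys. 15 (2003), 93--198.
\bibitem[Ara69]{Ar} H.~Araki, Gibbs states of a one dimensional quantum lattice.
Commun. Math. Phys. 14 (1969), 120--157.
\bibitem[BR81]{BR} O.~Bratteli and D.~W.~Robinson, \emph{Operator Algebras and
Quantum Statistical Mechanics II}. Springer, 1981.
\bibitem[CM67]{CM} S.~Coleman and J.~Mandula, All possible symmetries of the $S$
matrix. Phys. Rev. 159 (1967), 1251--1256.
\bibitem[DHM26]{DHM} W.~De~Roeck, A.~Hannani and R.~Mehta, Typicality of
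non-integrability in spin systems. arXiv:2612.44921.
\bibitem[GS76]{GS} B.~M.~Gurevich and Yu.~M.~Suhov, Stationary solutions of the
Bogoliubov hierarchy equations in classical statistical mechanics, 1--4. Commun.
Math. Phys. 49 (1976), 54 (1977), 56 (1977), 84 (1982).
\bibitem[HP93]{HP} F.~Hiai and D.~Petz, Entropy densities for Gibbs states of
quantum spin systems. Rev. Math. Phys. 5 (1993), 693--712.
\bibitem[JPS26a]{JPS} V.~Jak\v si\'c, C.-A.~Pillet and A.~Szczepanek, Approach to
equilibrium in translation-invariant quantum systems: structural results II.
arXiv:2610.21475.
\bibitem[JPS26b]{JPS2} V.~Jak\v si\'c, C.-A.~Pillet and A.~Szczepanek, Dynamical
conservation laws in quantum spin systems. arXiv:2610.21489.
\bibitem[JPT24]{JPT} V.~Jak\v si\'c, C.-A.~Pillet and C.~Tauber, Approach to
equilibrium in translation-invariant quantum systems: some structural results.
Ann. Henri Poincar\'e 25 (2024), 715--749.
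\bibitem[Kec95]{Ke} A.~S.~Kechris, \emph{Classical Descriptive Set Theory}.
Springer, 1995.
\bibitem[Lav71]{La} R.~Lavine, Commutators and scattering theory I. Repulsive
interactions. Commun. Math. Phys. 20 (1971), 301--323.
\bibitem[LR72]{LR} E.~H.~Lieb and D.~W.~Robinson, The finite group velocity of
quantum spin systems. Commun. Math. Phys. 28 (1972), 251--257.
\bibitem[MBJ20]{MBJ} M.~Medenjak, B.~Bu\v ca and D.~Jaksch, Isolated Heisenberg
magnet as a quantum time crystal. Phys. Rev. B 102 (2020), 041117.
\bibitem[OP93]{OP} M.~Ohya and D.~Petz, \emph{Quantum Entropy and Its Use}.
Springer, 1993.
\bibitem[Pet26]{Pe} L.~Pettinari, A finite-range, translation-invariant
counterexample to weak Gibbsianity. arXiv:2610.41871.
\bibitem[RS78]{RS} M.~Reed and B.~Simon, \emph{Methods of Modern Mathematical
Physics IV}. Academic Press, 1978.
\bibitem[Shi19]{Sh} N.~Shiraishi, Proof of the absence of local conserved
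quantities in the XYZ chain with a magnetic field. Europhys. Lett. 128 (2019),
17002.
\bibitem[ST24]{ST} N.~Shiraishi and H.~Tasaki, The $S=\frac12$ XY and XYZ models on
the two or higher dimensional hypercubic lattice do not possess nontrivial local
conserved quantities. arXiv:2412.18504.
\bibitem[Sut04]{Su} B.~Sutherland, \emph{Beautiful Models}. World Scientific, 2004.
\bibitem[Szc26]{Sz} A.~Szczepanek, On the regularity of transported interactions in
quantum lattice spin systems. arXiv:2612.44656.
\bibitem[Wes26]{We} M.~Wesle, A counterexample to the weak Gibbs and regularity
conjectures. arXiv:2611.06617.
\bibitem[Yaf92]{Ya} D.~R.~Yafaev, \emph{Mathematical Scattering Theory: General
Theory}. American Mathematical Society, 1992.
\end{thebibliography}

\end{document}
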